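# An elementary proof of the hyperbolic Cherednik–Macdonald identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokman evaluated an integral of hyperbolic gamma functions attached to an arbitrary root system. His proof reduces it to Cherednik's constant term theorem and Macdonald's summation theorem. We give a direct proof that uses neither. The integral satisfies a first order recurrence in each of its two periods. When the periods are commensurable the two recurrences must be compatible, and this determines them by a count of zeros of polynomials. The constant term theorem follows as a corollary.

## 1. Introduction

### The theorem

Let $\Sigma$ be an irreducible reduced crystallographic root system of rank $n$ in a Euclidean space $V$, with short roots of squared length 2. It has simple roots $\alpha_1,\dots,\alpha_n$, Weyl group $W$, and root lattice $Q$, of index $f$ in the weight lattice. Normalize $dv$ so that the coweight lattice has covolume 1. Take either

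$$\text{(i)}\ \ u_\alpha=1\qquad\text{or}\qquad\text{(ii)}\ \ u_\alpha=2/\|\alpha\|^2 ,$$

and put $\alpha'=u_\alpha\alpha$. The $\alpha'$ form a root system $\Sigma'$.

For $\operatorname{Re}a,\operatorname{Re}b>0$, the hyperbolic gamma function is the meromorphic continuation of

$$G(z)=\exp\Big(i\int_0^\infty\frac{dy}{y}\Big(\frac{\sin 2yz}{2\sinh ay\,\sinh by}-\frac{z}{aby}\Big)\Big).$$

We use it in the form of the double sine function $S(x|a,b)=G\big(i(\tfrac{a+b}2-x)\big)$. Put $b_\alpha=u_\alpha b$ and $S_\alpha(x)=S(x|a,b_\alpha)$. For a $W$-invariant function $g:\Sigma\to\mathbb C$, put

$$\rho_g=\tfrac12\sum_{\alpha>0}g_\alpha\alpha,\qquad h_\alpha=\langle\rho_g,\alpha^\vee\rangle .$$

Let $\mathcal S$ be the set of $(a,b,g)$ with $\operatorname{Re}a,\operatorname{Re}b>0$, $\operatorname{Im}(ab)<0$, and every $g_\alpha$ in the wedge

$$\Gamma=\{x:\operatorname{Re}x>0>\operatorname{Re}(x/ab)\}.$$

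Throughout, **a factor marked $*$ is omitted when $\alpha$ is simple.**

**Theorem (Stokman).** *On $\mathcal S$ the integral*

$$Z=\int_V\prod_{\alpha\in\Sigma}\frac{S_\alpha(i\langle\alpha',v\rangle)}{S_\alpha(g_\alpha+i\langle\alpha',v\rangle)}\,dv$$

*converges absolutely and equals*

$$Z^\sharp=f\,|W|\prod_{j=1}^n\sqrt{ab/u_{\alpha_j}}\ \prod_{\alpha>0}\frac{S_\alpha(h_\alpha)\,S_\alpha(g_\alpha-h_\alpha)^*}{S_\alpha(h_\alpha+g_\alpha)\,S_\alpha(-h_\alpha)} .$$

Since $G(z)G(-z)=1$, this is exactly [St, Theorem 2.1], with $(\omega_+,\omega_-,k)=(a,b,-g)$.

### Earlier proofs

To my knowledge, the only proof for general $\Sigma$ is Stokman's. He rotates the contour, which needs a new estimate, factors the integrand by Shintani's product formula, and folds the integral. The evaluation itself then comes from two quoted theorems:

- Macdonald's constant term conjecture, proved by Cherednik [C] with double affine Hecke algebras;
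- Macdonald's summation theorem [M2], which is deduced from it.

Other uniform approaches to the constant term use Baker–Akhiezer functions [Ch] or, for equal parameters, Lie algebra cohomology [FGT]. For types $A_1$, $B_n$ and $C_n$, the theorem also follows from an integral of van Diejen and Spiridonov [DS]; see also [Ra].

### What is new

The proof below covers every root system, both cases, and all of $\mathcal S$. It uses no constant term or summation theorem, Hecke algebras, shift operators, orthogonal polynomials, product formula for $G$, or contour rotation. We quote only basic properties of $G$ and the classical formulas for Poincaré series of Weyl groups. Section 7 shows that even the affine Poincaré formula need not be quoted.

Here is the argument when all roots have the same length. Put $H=Z/Z^\sharp$, $q=e^{2\pi ia/b}$ and $t=e^{2\pi ig/b}$.

1. A finite linear system, which we never solve, gives $H(g+a)=E(q,t)H(g)$ with $E$ rational.
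2. The coefficient of $t^m$ in $\log E$ is a polynomial in $q$. It vanishes at $q=0$ and has degree less than $m$.
3. If $a/b=j/m$, then $m$ steps of size $a$ equal $j$ steps of size $b$. As $H$ is symmetric in $a,b$, the first nonzero coefficient must vanish at every $m$-th root of unity other than 1. That is too many zeros, so $E=1$.
4. Thus $H$ has the periods $a$ and $b$, and so is constant. Letting $g\to0$ gives $H=1$.

Step 1 is the antisymmetry method of Stembridge [Ste] and Zeilberger [Z], related to Aomoto's [A]. Zeilberger had to solve the resulting equations by computer, one root system at a time. Step 3, which I believe is new, replaces that computation. Etingof [E] also determines a recurrence indirectly from a Poincaré polynomial, by different means, for the Macdonald–Mehta integral. The two-period argument in step 4 is standard.

## 2. Quoted facts

**The double sine function** ([R1, §III A], [R2, Appendix A]). The function $S$ is jointly meromorphic, symmetric in $a,b$, and unchanged when $(x,a,b)$ is multiplied by a positive number. With $\mathbb N=\{0,1,\dots\}$, its zeros lie in $-\mathbb Na-\mathbb Nb$ and its poles in $a+b+\mathbb Na+\mathbb Nb$. Moreover

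$$S(x)=2\sin\frac{\pi x}{b}\,S(x+a),\qquad S(x)S(-x)=-4\sin\frac{\pi x}a\sin\frac{\pi x}b,\qquad S(x)\sim\frac{2\pi x}{\sqrt{ab}}\ \ (x\to0). \tag{1}$$

As $\operatorname{Re}z\to\pm\infty$, locally uniformly in $\operatorname{Im}z$, $a$ and $b$,

$$G(z)\sim\exp\Big(\mp\pi i\Big(\frac{z^2}{2ab}+\frac{a^2+b^2}{24ab}\Big)\Big). \tag{2}$$

**Poincaré series.** An *affine root* of *level* $\nu\in\mathbb Z$ is a function $A=\alpha'+\nu$, that is, $z\mapsto\langle\alpha',z\rangle+\nu$. It is positive if $\nu>0$, or if $\nu=0$ and $\alpha>0$.

Let $\theta'$ be the highest root of $\Sigma'$. In both cases $u_\theta=1$. Put $\alpha_0=-\theta$. The simple affine roots are $A_0=\alpha_0'+1$ and $A_j=\alpha_j'$ for $j\geq1$. Their reflections $s_0,\dots,s_n$ generate the affine Weyl group $\widetilde W$, with length function $\ell$. The reflection $s_j$ permutes the positive affine roots other than $A_j$.

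Let $t=(t_\alpha)$ consist of one variable for each $W$-orbit of roots. For $A=\alpha'+\nu$ put $t_A=t_\alpha$. Define

$$t_w=\prod_{A>0,\ wA<0}t_A,\qquad W(t)=\sum_{w\in W}t_w,\qquad U(t)=\frac1{W(t)}\sum_{w\in\widetilde W}t_w .$$

Thus $U(t)$ is the sum of $t_w$ over the shortest representatives of $\widetilde W/W$. For $\alpha>0$ write $(\alpha')^\vee=\sum_j n_j(\alpha_j')^\vee$ and put $y_\alpha=\prod_jt_{\alpha_j}^{n_j}$. With formal exponentials $X^\alpha$, we have [M1, §§2–3]

$$\sum_{w\in W}\prod_{\alpha<0}\frac{1-t_\alpha X^{w\alpha}}{1-X^{w\alpha}}=W(t)=\prod_{\alpha>0}\frac{1-t_\alpha y_\alpha}{1-y_\alpha}, \tag{3}$$

$$U(t)=\prod_{\alpha>0}\frac{(1-y_\alpha/t_\alpha)^*}{1-y_\alpha}. \tag{4}$$

For equal parameters, (4) is Bott's formula [B].

The expansion of a positive root in simple roots involves a simple root of the same length. So for nonsimple $\alpha>0$, the quotient $y_\alpha/t_\alpha$ is a nonconstant monomial, and $h_\alpha-g_\alpha$ is a nonempty sum of values of $g$.

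## 3. Convergence and the limit $g\to0$

**Lemma 1.** *The function $H=Z/Z^\sharp$ is holomorphic on $\mathcal S$. If $\gamma\in\Gamma$ and all $g_\alpha=\epsilon\gamma$, then $H\to1$ as $\epsilon\downarrow0$.*

*Proof.* By (1), the integrand is $\prod_{\alpha>0}\psi_\alpha(\langle\alpha',v\rangle)$, where

$$\psi_\alpha(x)=\frac{4\sinh(\pi x/a)\sinh(\pi x/b_\alpha)}{S_\alpha(g_\alpha+ix)\,S_\alpha(g_\alpha-ix)} . \tag{5}$$

The denominator has no zeros for $|\operatorname{Im}x|<\operatorname{Re}g_\alpha$. By (2),

$$\psi_\alpha(x)\sim e^{\pm2\pi g_\alpha x/ab_\alpha}\qquad(\operatorname{Re}x\to\pm\infty), \tag{6}$$

locally uniformly in $\operatorname{Im}x$, $a$, $b$ and $g_\alpha\in\mathbb C$. So $Z$ converges absolutely and locally uniformly on $\mathcal S$.

The arguments of $S_\alpha$ in $Z^\sharp$ lie in $\pm\Gamma$, which does not meet $\pm(\mathbb Na+\mathbb Nb_\alpha)$. Hence $Z^\sharp$ is holomorphic and nonzero.

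Now let $g_\alpha=\epsilon\gamma$ with $0<\epsilon\le1$. For bounded real $x$, (5) is a bounded multiple of $x^2/(x^2+\epsilon^2\gamma^2)$. This is bounded, because $\gamma^2\notin(-\infty,0]$. Together with (6), we get

$$|\psi_\alpha(x)|\le C\,|e^{2\pi\epsilon\gamma|x|/ab_\alpha}|\qquad(x\in\mathbb R).$$

Replace $v$ by $v/\epsilon$, and put $|v|_\Sigma=\sum_{\alpha>0}|\langle\alpha,v\rangle|$. Dominated convergence and homogeneity give

$$\epsilon^nZ\to\int_Ve^{2\pi\gamma|v|_\Sigma/ab}\,dv=\Big(\frac{-ab}{2\pi\gamma}\Big)^nK,\qquad K=\int_Ve^{-|v|_\Sigma}\,dv>0 .$$

The last formula of (1) gives

$$\epsilon^nZ^\sharp\to\Big(\frac{-ab}{2\pi\gamma}\Big)^nK^\sharp,\qquad K^\sharp=f\,|W|\prod_{\alpha>0}\frac{(\operatorname{ht}\alpha^\vee-1)^*}{\operatorname{ht}\alpha^\vee+1}.$$

Neither $K$ nor $K^\sharp$ depends on $u$. To compare them, take case (i) and all $t_\alpha=e^{-\epsilon}$. Dividing (4) by (3) shows that $\epsilon^nU(t)\to K^\sharp/f$.

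On the other hand, as $w$ runs over $\widetilde W$, the point $w(0)$ runs $|W|$ times over the coroot lattice, which has covolume $f$. Also $\ell(w)=|w(0)|_\Sigma+O(1)$. So $\epsilon^nU(t)\to K/f$ by Riemann sums, and $K=K^\sharp$. ∎

## 4. A linear system

Fix a $W$-orbit $O\subset\Sigma$. A subscript $O$ denotes the common value on $O$.

For $\tau\ne0$ write $q^x=e^{2\pi i\tau x}$ and $q_\alpha^x=q^{x/u_\alpha}$. For $\lambda\in Q$, let $X^\lambda$ be the function $z\mapsto q^{\langle\lambda,z\rangle}$ on $V_{\mathbb C}$. For $A=\alpha'+\nu$ put

$$c_A=\frac{1-t_\alpha q_\alpha^\nu X^\alpha}{1-q_\alpha^\nu X^\alpha},\qquad\text{and let}\qquad F=\prod_{\alpha\in O}(1-t_OX^\alpha).$$

Let $\Pi=\{\lambda\in Q:\|\lambda\|\le C\}$, with $C$ large enough that $\Pi$ contains all exponents in $F$.

A *model* for given $\tau$ and $t$ consists of the following.

- Meromorphic functions $\phi_\alpha$, depending only on the orbit of $\alpha$, such that $\phi_\alpha(x+1)/\phi_\alpha(x)$ is a nonzero constant times $(1-t_\alpha q_\alpha^x)/(1-q_\alpha^x)$. We put
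$$\Delta(z)=\prod_{\alpha\in\Sigma}\phi_\alpha(\langle\alpha',z\rangle),\qquad \mu=\Delta\prod_{\alpha<0}c_{\alpha'}.$$
- A linear functional $J$ (an integral or a sum) such that $J(\Phi\circ w)$ is defined and equals $J(\Phi)$, for all $\Phi=X^\lambda\mu$ with $\lambda\in\Pi$ and all $w\in W\cup\{s_0\}$. It is also defined on $\Delta$ and $F\Delta$.

**Lemma 2.** *There are $R_1,R_2\in\mathbb Q[q,t]$, both equal to 1 at $t=0$, such that $R_2\,J(F\Delta)=R_1\,J(\Delta)$ in every model.*

*Proof.* Up to a constant, $\mu=\prod_{\alpha\in\Sigma}\phi_\alpha(B_\alpha)$, where $B_\alpha$ is the least positive affine root with gradient $\alpha'$. For $0\le j\le n$, the function $c_{A_j}\mu$ is given by the same product, with $B_\alpha$ now the least such root other than $A_j$. The reflection $s_j$ permutes these roots. So $c_{A_j}\mu$ is $s_j$-invariant.

Let $0\ne\lambda\in\Pi$. The roots $\alpha_0,\dots,\alpha_n$ span $V$ and satisfy a linear relation with positive coefficients. So we can choose $j$ with $\nu=-\langle\lambda,\alpha_j^\vee\rangle\ge1$.

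Put $X_j=q^{\delta_{j0}}X^{\alpha_j}$. Then $s_j$ sends $X_j$ to $X_j^{-1}$ and $X^\lambda$ to $X^\lambda X_j^\nu$. It therefore changes the sign of $X^\lambda(1+X_j^{\nu-1})(1-X_j)$. Multiplying by $c_{A_j}\mu$ and applying $J$ gives

$$J\big(X^\lambda(1+X_j^{\nu-1})(1-t_{\alpha_j}X_j)\,\mu\big)=0. \tag{7}$$

The exponents here have the form $\lambda+l\alpha_j$ with $0\le l\le\nu$. They lie in $\Pi$, and those with $0<l<\nu$ are strictly shorter than $\lambda$.

Taking one equation (7) for each $\lambda$, we obtain a square linear system over $\mathbb Z[q,t]$ for the unknowns $J(X^\lambda\mu)$, $\lambda\neq 0$, in terms of $J(\mu)$. At $t=0$ it is triangular with respect to $\|\lambda\|$, with diagonal entries 1 or 2. So its determinant at $t=0$ is a nonzero constant. Also $F=1$ at $t=0$. Cramer's rule now gives the lemma with $\mu$ in place of $\Delta$.

Finally, averaging over $W$ and using (3) gives $|W|\,J(\mu)=W(t)J(\Delta)$ and $|W|\,J(F\mu)=W(t)J(F\Delta)$. ∎

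Put $R=R_1/R_2$. For example, in type $A_1$ the two equations with $\lambda=\pm\alpha_1$ give $R=(1+t)(1-qt^2)/(1-qt)$.

## 5. The recurrence and its multiplier

Let $\chi$ be the indicator function of $O$. For $\alpha>0$ put $\kappa_\alpha=\langle\rho_\chi,\alpha^\vee\rangle$, an integer that is at least $\chi_\alpha$. Let $\sigma t$ be $t$ with $t_O$ multiplied by $q_O$, and let $t^0$ be $t$ with $t_O$ replaced by 0.

The parameters of the theorem correspond to

$$\tau=a/b,\qquad t_\alpha=e^{2\pi ig_\alpha/b_\alpha},\qquad\text{so that}\qquad y_\alpha=e^{2\pi ih_\alpha/b_\alpha}. \tag{8}$$

Then $\sigma$ corresponds to $g\mapsto g+a\chi$. In particular it multiplies $y_\alpha$ by $q_\alpha^{\kappa_\alpha}$.

With $(x;q)_k=\prod_{0\le l<k}(1-q^lx)$, define

$$R^\sharp=\prod_{\alpha>0}\frac{(t_\alpha y_\alpha;q_\alpha)_{\kappa_\alpha+\chi_\alpha}\,(q_\alpha y_\alpha/t_\alpha;q_\alpha)_{\kappa_\alpha-\chi_\alpha}}{(y_\alpha;q_\alpha)_{\kappa_\alpha}\,(q_\alpha y_\alpha;q_\alpha)_{\kappa_\alpha}},\qquad E=R/R^\sharp .$$

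The function $E$ is a quotient of two polynomials that equal 1 at $t=0$. Hence

$$\log E=\sum_mL_m(q)\,t^m\qquad\text{with }L_m\in\mathbb Q[q],$$

where the multi-index $m$ has one entry for each orbit.

For fixed $a,b$, call $g$ *deep* if all $\operatorname{Re}g_\alpha$ and $-\operatorname{Re}(g_\alpha/ab)$ are sufficiently large.

**Lemma 3.** *With the parameters (8), $H(g+a\chi)=E(q,t)H(g)$ as meromorphic functions of deep $g$.*

*Proof.* Take

$$\phi_\alpha(x)=\frac{S_\alpha(ax)}{S_\alpha(g_\alpha+ax)},\qquad J(\Phi)=\int_V\Phi(iv/a)\,dv,$$

so that $J(\Delta)=Z$. The condition on $\phi_\alpha$ follows from (1), and $J$ is $W$-invariant.

In the variable $v$ we have $X^\lambda=e^{-2\pi\langle\lambda,v\rangle/b}$, and $s_0$ is the map $v\mapsto s_\theta v-ia\theta^\vee$. The poles of the $c_{\alpha'}$ cancel against the factors $\sinh(\pi x/b_\alpha)$ in (5). By (5) and (6), for deep $g$ each $X^\lambda\mu$ with $\lambda\in\Pi$ is holomorphic and exponentially decaying on a tube containing $V$ and $V-ia\theta^\vee$. Cauchy's theorem gives invariance under $s_0$. So this is a model.

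Write $[x]=2\sin(\pi x/b_\alpha)=ie^{-\pi ix/b_\alpha}(1-e^{2\pi ix/b_\alpha})$. By (1), the shift $g\mapsto g+a\chi$ multiplies the integrand by

$$\prod_{\alpha\in O}[g_\alpha+i\langle\alpha',v\rangle]=(-t_O)^{-|O|/2}F .$$

By Lemma 2, it multiplies $Z$ by $(-t_O)^{-|O|/2}R$.

Dropping the subscript $\alpha$, the same shift multiplies the $\alpha$-factor of $Z^\sharp$ by

$$(-1)^{\chi}\,\frac{\prod_{l=0}^{\kappa+\chi-1}[h+g+la]\ \prod_{l=1}^{\kappa-\chi}[h-g+la]}{\prod_{l=0}^{\kappa-1}[h+la]\ \prod_{l=1}^{\kappa}[h+la]} .$$

This includes simple $\alpha$, for which $\kappa=\chi$. There are $2\kappa$ sines above and $2\kappa$ below. The sum of the arguments above exceeds the sum below by $2\chi g$. Hence $Z^\sharp$ is multiplied by $(-t_O)^{-|O|/2}R^\sharp$. ∎

**Lemma 4.** *We have $L_m(0)=0$ and $\deg L_m<m_O/u_O$.*

*Proof.* We use two more models: the torus integral and the affine Weyl group sum considered in [M2]. We need their values only at $q=0$ and $q=\infty$.

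*The point $q=0$.* For $0<|q|<1$ take

$$\phi_\alpha(x)=\frac{(q_\alpha^x;q_\alpha)_\infty}{(t_\alpha q_\alpha^x;q_\alpha)_\infty},\qquad\text{so that}\qquad\mu=\prod_{A>0}c_A^{-1}.$$

Let $J$ be the mean over the torus $|X^{\alpha_1}|=\dots=|X^{\alpha_n}|=1$. For small $t$, the Laurent series of $\mu$ converges on as large a neighbourhood of the torus as we please, and $J$ takes the constant term. The group $\widetilde W$ preserves constant terms, so this is a model.

The function $N_0(q,t)=J(\Delta)/|W|=J(\mu)/W(t)$ is holomorphic near $(q,t)=(0,0)$. At $q=0$, $\mu$ is a power series in $X^{\alpha_1},\dots,X^{\alpha_n}$ with constant term 1. So $N_0(0,t)=1/W(t)$. Since $F\Delta$ is $\Delta$ with $t$ replaced by $\sigma t$, Lemma 2 gives

$$R(q,t)=\frac{N_0(q,\sigma t)}{N_0(q,t)},\qquad R(0,t)=\frac{W(t)}{W(t^0)} . \tag{9}$$

*The point $q=\infty$.* Put $p=1/q$ and $p_\alpha=1/q_\alpha$, and let $0<|p|\le\frac12$. Take

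$$\phi_\alpha(x)=\frac{(t_\alpha q_\alpha^{x-1};p_\alpha)_\infty}{(q_\alpha^{x-1};p_\alpha)_\infty},\qquad\text{so that}\qquad\mu=\prod_{A<0}c_A .$$

Fix $v_0\in V$ with $\langle\alpha,v_0\rangle\notin\mathbb Z$ for all $\alpha$. Put $z_0=v_0/\tau$ and $J(\Phi)=\sum_{w\in\widetilde W}\Phi(wz_0)$.

The numbers $X^\alpha(z_0)$ have modulus 1, differ from 1, and do not depend on $p$. So $c_A(z_0)$ is holomorphic in $(p,t)$. If $A$ has level $\nu$, it equals $1+O(|p|^{|\nu|})$ for $\nu<0$, and $t_A+O(|p|^\nu)$ for $\nu>0$. The product

$$\mu(wz_0)=\prod_{A:\ wA<0}c_A(z_0)$$

involves exactly $\ell(w)$ positive roots. Hence, for $0<\eta<1$,

$$|\mu(wz_0)|\le C_\eta(2\eta)^{\ell(w)}\qquad\text{whenever }|p|\le\tfrac12\text{ and all }|t_\alpha|\le\eta .$$

Also $|X^\lambda(wz_0)|\le|q|^{C\ell(w)}$ for $\lambda\in\Pi$. So for fixed $q$ and small $t$ the sums converge absolutely, and we have a model. The same bound shows that $N_\infty(p,t)=J(\mu)/W(t)=J(\Delta)/|W|$ is holomorphic near $(p,t)=(0,0)$.

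Write $w=w_1w_2$, with $w_2\in W$ and $w_1$ shortest in $wW$. Then $w_1$ preserves the signs of the roots of level 0. So at $p=0$,

$$\mu(wz_0)=t_{w_1}\prod_{\alpha<0}c_{\alpha'}(w_2z_0).$$

Summing with (3) gives $N_\infty(0,t)=U(t)$. Again $F\Delta$ is $\Delta$ with $t$ replaced by $\sigma t$. Therefore $R(q,\sigma^{-1}t)=N_\infty(p,t)/N_\infty(p,\sigma^{-1}t)$ is holomorphic near $(p,t)=(0,0)$, and

$$R(q,\sigma^{-1}t)\big|_{p=0}=\frac{U(t)}{U(t^0)} . \tag{10}$$

*Comparison with $R^\sharp$.* Each factor of $R^\sharp$ is $(y;q_\alpha)_k$ or $(q_\alpha y;q_\alpha)_k$, where $y$ is a monomial that $\sigma$ multiplies by $q_\alpha^k$. Thus $k>0$ exactly when $y$ involves $t_O$.

For $k>0$, the two kinds of factor have the values $1-y$ and $1$ at $q=0$. After the substitution $t\mapsto\sigma^{-1}t$ they become $(p_\alpha y;p_\alpha)_k$ and $(y;p_\alpha)_k$, with the values $1$ and $1-y$ at $p=0$. By (3) and (4), $R^\sharp$ has the same limits (9) and (10) as $R$.

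So $E(0,t)=1$, which gives $L_m(0)=0$. Also $\log E(q,\sigma^{-1}t)$ is holomorphic near $(p,t)=(0,0)$ and vanishes at $p=0$. Its coefficient of $t^m$ is $q^{-m_O/u_O}L_m(q)$, which must therefore tend to 0 as $q\to\infty$. ∎

## 6. Exchanging the periods

Let $r=\max_\alpha u_\alpha^{-1}\in\{1,2,3\}$. Define dual data by

$$\hat\alpha=\sqrt r\,\alpha',\qquad\hat u_\alpha=\frac1{ru_\alpha},\qquad\hat a=\frac b{\sqrt r},\qquad\hat b=\sqrt r\,a,\qquad\hat g_\alpha=\frac{g_\alpha}{\sqrt r\,u_\alpha}.$$

These are again data for the theorem, of the same case, and the construction is an involution. For $r=1$ it just exchanges $a$ and $b$. In general,

$$(\hat\alpha',\hat g_\alpha,\hat h_\alpha,\hat a,\hat b_\alpha)=\frac1{\sqrt r\,u_\alpha}\,(\alpha',g_\alpha,h_\alpha,b_\alpha,a).$$

So every double sine in $Z$ and $Z^\sharp$ is unchanged, and $\hat H$ is a constant multiple of $H$. Lemma 3 for the dual data therefore reads

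$$H(g+b_O\chi)=\hat E(\hat q,\hat t\,)\,H(g),\qquad\hat q=e^{2\pi ib/ra},\quad\hat t_\alpha=e^{2\pi ig_\alpha/a}. \tag{11}$$

**Lemma 5.** *$E=\hat E=1$.*

*Proof.* Define the *size* of the coefficient $L_m$ to be $m_O/\sqrt{u_O}$, and that of $\hat L_m$ to be $m_O/\sqrt{\hat u_O}$. Suppose some coefficient is nonzero, and choose one of least size. By duality we may assume it is $L_m$. Put $d=m_O/u_O$. By Lemma 4, $d$ is a positive integer.

Let $j$ be an integer with $1\le j\le d/2$. Choose $a,b$ with a common argument in $(-\pi/2,0)$ and with $a/b=j/d$. Then $m_Oa=jb_O$. Since $H\not\equiv0$, we can compute $H(g+m_Oa\chi)/H(g)$ both by Lemma 3 and by (11):

$$\prod_{l=0}^{m_O-1}E(q,\sigma^lt)=\prod_{l=0}^{j-1}\hat E(\hat q,\hat\sigma^l\hat t\,).$$

For each orbit, $t_\alpha$ and $\hat t_\alpha$ are positive integer powers of a common variable. So this is an identity of rational functions in those variables. Expand the logarithms at the origin and compare coefficients of $t^m$.

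- On the left the coefficient is $m_OL_m(q)$, because $q_O^{m_O}=q^d=1$.
- On the right only a monomial $\hat t^{\,\hat m}$ equal to $t^m$ can contribute, and then $\hat m_O=j$. The size of $\hat L_{\hat m}$ is
$$j\sqrt{ru_O}\le\frac{\sqrt r}2\cdot\frac{m_O}{\sqrt{u_O}}<\frac{m_O}{\sqrt{u_O}},$$
so $\hat L_{\hat m}=0$.

Thus $L_m(e^{2\pi ij/d})=0$ for $1\le j\le d/2$. As $L_m$ has real coefficients, the same holds for $1\le j\le d-1$. By Lemma 4, $L_m$ also vanishes at 0 and has degree less than $d$. So $L_m=0$, a contradiction. ∎

**Proof of the theorem.** First let $a/b$ be positive and irrational. By Lemmas 3 and 5 and equation (11), for deep $g$ the function $H$ is unchanged by the steps $\pm a\chi$ and $\pm b_O\chi$.

Such steps lead from $g$ to all the points $g+\{la/b_O\}\,b_O\chi$ with $l\in\mathbb N$, while staying within a bounded distance of $g$. Here the braces denote the fractional part. These points accumulate at $g$, so the holomorphic function $H$ does not depend on $g_O$. This holds for each orbit $O$. By Lemma 1, $H=1$.

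Now consider a point of $\mathcal S$ with $a=b$. Near it, for fixed $(b,g)$, the zeros of $a\mapsto H-1$ are not isolated. So $H=1$ on an open set. Finally, the open set $\mathcal S$ is connected: the allowed $(\log a,\log b)$ form a convex set, and each fibre is convex and nonempty. Hence $H=1$ on $\mathcal S$. ∎

## 7. Two by-products

This section is not needed for the proof above.

**Corollary (Cherednik's constant term theorem).** *For $|q|<1$ and $|t_\alpha|<1$, the constant term of $\prod_{\alpha\in\Sigma}(X^\alpha;q_\alpha)_\infty/(t_\alpha X^\alpha;q_\alpha)_\infty$ is $|W|\,N^\sharp$, where*

$$N^\sharp=\prod_{\alpha>0}\frac{(y_\alpha;q_\alpha)_\infty\,(q_\alpha y_\alpha;q_\alpha)_\infty}{(t_\alpha y_\alpha;q_\alpha)_\infty\,(q_\alpha y_\alpha/t_\alpha;q_\alpha)_\infty}.$$

*Proof.* We have $N^\sharp(q,\sigma t)/N^\sharp(q,t)=R^\sharp=R$. By (9), the holomorphic function $N_0/N^\sharp$ is invariant under $\sigma$ for each orbit. So it is independent of $t$. At $t_\alpha=q_\alpha$ we have $N^\sharp=1$, and $N_0=1$ by Weyl's denominator formula. ∎

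**The same argument proves formula (4).** That formula depends only on $\Sigma'$, so it suffices to treat case (ii). Without (4), the proof of Lemma 1 still gives $H\not\equiv0$, and the proof of Lemma 4 still gives $\deg L_m\le m_O/u_O$. We make up for the lost degree by showing that $q^2$ divides $L_m$.

In the torus model, let $\mu_0$ be $\mu$ at $q=0$, and let $t_s$ be the parameter of the short roots. For short $\alpha>0$ we claim

$$J(X^{-\alpha}\mu_0)=(t_s-1)\,y_\alpha/t_s .$$

This is clear for simple $\alpha$. Otherwise $\langle\alpha,\alpha_j^\vee\rangle=1$ for some $j\ge1$. Then (7) gives $J(X^{-\alpha}\mu_0)=t_{\alpha_j}J(X^{\alpha_j-\alpha}\mu_0)$, and the claim follows by induction on height.

Since $\mu=\mu_0\big(1+q(t_s-1)\sum_{\alpha\text{ short}}X^\alpha+O(q^2)\big)$, we get

$$W(t)N_0(q,t)=1+q\,(t_s-2+t_s^{-1})\sum_{\alpha>0\text{ short}}y_\alpha+O(q^2).$$

By (3), $W(t)N^\sharp$ has the same expansion. So $E=1+O(q^2)$, as required.

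The count of zeros in Lemma 5 now gives $R=R^\sharp$ as before. By (10), the ratio of the two sides of (4) is then unchanged when any $t_O$ is set to 0. So it equals its value at $t=0$, which is 1.
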